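\documentclass[10pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\RR}{\mathscr{R}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Permutation modules of arbitrary Coxeter type]{Composition factors of the permutation module for Kac--Moody groups, loop groups and Moufang twin buildings}
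\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a split Kac--Moody group over an infinite field, with Borel subgroup $B$. We prove that, over any field $\F$, the permutation module $\F[G/B]$ has finite length, with one composition factor for each spherical set of simple reflections, and we list all its submodules. The same result holds for affine flag varieties over infinite perfect residue fields and for a large class of Moufang twin buildings. All these cases follow from one necessary and sufficient local criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,B,N,S)$ be a Tits system with $S$ finite, and let $W$ be its Weyl group, which may be infinite. Fix a field $\F$. We study the space $\F[G/B]$ of finite linear combinations of cosets as a representation of the abstract group $G$. A subset $J\subseteq S$ is \emph{spherical} if the group $W_J$ generated by $J$ is finite. Let $\mathcal S$ be the set of spherical subsets, including the empty one. For $J\in\mathcal S$ put
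$$\eta_J=\sum_{w\in W_J}(-1)^{\ell(w)}wB,\qquad \M_J=\F G\eta_J,\qquad E_J=\M_J\Big/\sum_{J\subsetneq K\in\mathcal S}\M_K .$$

For reductive groups over $\bar{\F}_q$, the modules $E_J$ were introduced by Xi \cite{Xi}. In that setting Xi and Yang \cite{Xi,Y} proved that the Steinberg module $E_S$ is irreducible, and Chen and Dong \cite{CD1,CD2} proved that every $E_J$ is. Bezrukavnikov and Rovinsky \cite{BR} treated the permutation modules of Grassmannians over infinite division rings. Putman and Snowden \cite{PS} established the irreducibility of the Steinberg module of any connected reductive group over an infinite field. Building on their work, Dong \cite{D} showed that for a connected reductive group over an algebraically closed field, the $2^{|S|}$ modules $E_J$ are the composition factors of $\F[G/B]$.

In all these results $W$ is finite. Here we allow an arbitrary Coxeter group, and we determine all submodules as well. Let $m_{st}$ be the order of $st$, and call $s\in S$ \emph{right-angled} if $m_{st}\in\{2,\infty\}$ for all $t\in S\setminus\{s\}$.

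\begin{theorem}\label{main}
Let $\F$ be any field, and let $(G,B)$ be one of the following pairs.
\begin{enumerate}
\item[(a)] $G$ is a split Kac--Moody group over an infinite field $\Bbbk$ in the sense of \cite{T2}, for any generalized Cartan matrix and any root datum, and $B$ is its standard Borel subgroup.
\item[(b)] ${\bf G}$ is a connected reductive group over a complete discretely valued field $\mathcal K$ with infinite perfect residue field $\Bbbk$, the group $G\subseteq{\bf G}(\mathcal K)$ is generated by the parahoric subgroups, and $B$ is an Iwahori subgroup.
\item[(c)] $G$ has a root group datum (RGD system) with infinite root groups, no element of $S$ is right-angled, and $B$ is the standard Borel subgroup.
\end{enumerate}
Then the modules $E_J$ $(J\in\mathcal S)$ are irreducible and no two of them are isomorphic. They are the composition factors of $\F[G/B]$, whose length is $|\mathcal S|$. The map $\mathcal I\mapsto\sum_{J\in\mathcal I}\M_J$ is a bijection from the upward closed subsets of $\mathcal S$ to the submodules of $\F[G/B]$.
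\end{theorem}

The theorem of \cite{D} is contained in case (a), with $W$ finite and $\Bbbk$ algebraically closed. In case (b) we have $G={\bf G}(\mathcal K)$ when ${\bf G}$ is semisimple and simply connected. For example, the permutation module on the affine flag variety of $SL_n(\mathbb C((t)))$ has length $2^n-1$ for $n\ge2$. In case (c) the group need not be algebraic in any sense. If $W$ is infinite, the assumption that $\Bbbk$ is infinite cannot be dropped in (a) or (b): over a finite $\Bbbk$ the length is infinite for every $\F$ (Proposition \ref{finite}).

We deduce Theorem \ref{main} from a criterion for \emph{admissible} Tits systems. These are the Tits systems with infinite panels which satisfy a Moufang condition and an amenability condition (Definition \ref{adm}). They include those of all RGD systems with infinite amenable root groups. For $J\in\mathcal S$ let $P_J=BW_JB$, and let $\St_J=\F P_J\eta_J$ be the Steinberg module of $P_J$.

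\begin{theorem}\label{crit}
For an admissible Tits system and any field $\F$, the following are equivalent.
\begin{enumerate}
\item[(i)] The $\F G$-module $E_J$ is irreducible for every $J\in\mathcal S$.
\item[(ii)] The $\F P_J$-module $\St_J$ is irreducible for every $J\in\mathcal S$.
\item[(iii)] The $\F P_J$-module $\St_J$ is irreducible for every $J\in\mathcal S$ which consists of right-angled elements.
\end{enumerate}
If they hold, so do all the conclusions of Theorem \ref{main}.
\end{theorem}

Condition (iii) involves only residues of type $A_1\times\dots\times A_1$. It can fail (Example \ref{ex}), so Theorem \ref{main} does not extend to all Tits systems with infinite panels. We do not know whether the amenability condition, which is automatic in Theorem \ref{main}, can be removed from Theorem \ref{crit}.

The main step is to show that every nonzero submodule of $E_J$ meets the image of $\St_J$. The plan of isolating Bruhat cells and then lowering their length comes from \cite{CD2,D}, where it is carried out in equal characteristic $p$ by summing over finite $p$-groups. We use a count with F\o lner sets instead. It needs no torus and does not depend on the characteristics.

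The paper is arranged as follows. Section 2 introduces admissible Tits systems and gives bases of the modules $E_J$. Section 3 contains the main step. Section 4 treats the Steinberg modules of Moufang residues, and is not needed for cases (a) and (b). The two theorems are proved in Section 5.

\section{Preliminaries}

Our reference for buildings and RGD systems is \cite{AB}. Let $\Delta=G/B$ be the set of chambers of the building of $G$, with base chamber $c=B$ and apartment $\Sigma=Wc$. Let $\delta$ be the Weyl distance, and put
$$d(x,y)=\ell(\delta(x,y)),\qquad \Delta_w(x)=\{y\in\Delta\mid\delta(x,y)=w\}.$$
The group $G$ is transitive on the pairs of chambers at a given Weyl distance. For $K\subseteq S$ we identify $G/P_K$ with the set of residues of type $K$, and we write $R_K=P_K/B$.

Let $\LL(w)$ and $\RR(w)$ be the left and right descent sets of $w\in W$. Both are spherical. For a chamber $y$ we put $\RR(y)=\RR(\delta(c,y))$. The longest element of a finite $W_J$ is denoted by $w_J$. If $R$ is a residue of type $K$, the projection $\pr_R$ satisfies
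\begin{equation}\label{gate}
\delta(x,y)=\delta(x,\pr_Ry)\,\delta(\pr_Ry,y)\qquad(x\in R,\ y\in\Delta),
\end{equation}
where the lengths add and the last factor has no left descent in $K$. If $t\in\LL(w)$ and $\pi$ is the $t$-panel of $x$, then
\begin{equation}\label{onto}
\pr_\pi(\Delta_w(x))=\pi\setminus\{x\}.
\end{equation}

A \emph{root} is a half-apartment $\alpha\subset\Sigma$, and $-\alpha$ is its complement. Roots are convex. A panel is an \emph{interior} panel of $\alpha$ if it contains two chambers of $\alpha$, and a \emph{boundary} panel if it contains exactly one.

\begin{definition}\label{adm}
The Tits system is \emph{admissible} if all panels are infinite and there are subgroups $U_\alpha\subseteq G$, indexed by the roots, with the following properties.
\begin{enumerate}
\item[(M1)] $U_\alpha$ fixes pointwise $\alpha$ and every interior panel of $\alpha$.
\item[(M2)] $U_\alpha$ is transitive on $\pi\setminus\alpha$ for every boundary panel $\pi$ of $\alpha$.
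\item[(M3)] For $x,y\in\Sigma$, the group $U(x,y)=\langle U_\alpha\mid x\in\alpha,\ y\notin\alpha\rangle$ is amenable as a discrete group.
\end{enumerate}
\end{definition}

\begin{lemma}\label{examples}
The Tits system of an RGD system with infinite amenable root groups is admissible. So are all the Tits systems in Theorem \ref{main}.
\end{lemma}

\begin{proof}
In an RGD system, $U_\alpha$ fixes $\alpha$ pointwise and is simply transitive on $\pi\setminus\alpha$ for each boundary panel $\pi$ (see \cite[Chapter 8]{AB}). If $\alpha\ne\beta$ and both $\alpha\cap\beta$ and $(-\alpha)\cap(-\beta)$ are nonempty, then $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with
$$\gamma\ne\alpha,\beta,\qquad \gamma\supseteq\alpha\cap\beta,\qquad -\gamma\supseteq(-\alpha)\cap(-\beta).$$

Let $\pi$ be an interior panel of $\alpha$, let $\pi\cap\Sigma=\{x,x'\}$, and let $\pm\beta$ be the roots separating $x$ from $x'$. Choose the labels so that $(-\alpha)\cap(-\beta)\neq\emptyset$ and $x\in\beta$. Every $\gamma$ as above contains $x$ and differs from $\beta$, so it contains $x'$. Hence $v^{-1}uv$ fixes $x'$ for $u\in U_\alpha$ and $v\in U_\beta$. Thus $U_\alpha$ fixes $U_\beta x'=\pi\setminus\{x\}$ pointwise, which gives (M1).

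Let $\beta_1,\dots,\beta_r$ be the roots containing $x\in\Sigma$ but not $y\in\Sigma$, in the order in which a minimal gallery from $x$ to $y$ leaves them. The commutator relations give a subnormal series
\begin{equation}\label{series}
1\lhd U_{\beta_1}\lhd U_{\beta_1}U_{\beta_2}\lhd\dots\lhd U_{\beta_1}\cdots U_{\beta_r}=U(x,y)
\end{equation}
with factors $U_{\beta_i}$. So (M3) holds if the root groups are amenable. In case (a) they are abelian. In case (c) each root group is isomorphic to a root group of a residue which is a Moufang $n$-gon with $3\le n<\infty$, and so it is nilpotent by \cite{TW}.

In case (b) we use Bruhat--Tits theory \cite{BT,KP}. For $J\in\mathcal S$, the parahoric $P_J$ maps onto the $\Bbbk$-points of its connected reductive quotient, and $R_J$ is the building of that quotient. In particular the panels are infinite. Let $U_\alpha$ be the affine root group attached to $\alpha$. Its image in the reductive quotient at an interior panel is trivial, and its image at a boundary panel is a full root group. This gives (M1) and (M2). The gradients of the affine roots whose half-apartments contain $x$ but not $y$ are all positive on a vector joining an interior point of $y$ to one of $x$. Hence $U(x,y)$ lies in the unipotent radical of a minimal parabolic $\mathcal K$-subgroup, and is nilpotent.
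\end{proof}

Until the end of Section 4 the Tits system is assumed admissible. For $J\in\mathcal S$, let $Q_J\subseteq B$ be the kernel of the action of $P_J$ on $R_J$, and write $y_J=\pr_{R_J}y$. Thus $Q_\emptyset=B$ and $y_\emptyset=c$.

\begin{lemma}\label{orbit}
$(a)$ For $x,y\in\Sigma$, the group $U(x,y)$ is transitive on $\Delta_{\delta(x,y)}(x)$.

\noindent$(b)$ If $R$ is a spherical residue with $\emptyset\ne R\cap\Sigma\subseteq\alpha$, then $U_\alpha$ acts trivially on $R$.

\noindent$(c)$ Let $J\in\mathcal S$, $y\in\Delta$ and $e\in R_J$. There is an amenable subgroup $H\subseteq Q_J$ such that
$$Hy=Q_Jy=\Delta_{\delta(y_J,y)}(y_J)$$
and $H$ acts trivially on the $t$-panel of $e$ for every $t\notin\LL(\delta(e,y))$.
\end{lemma}

\begin{proof}
(a) We use induction on $d(x,y)$. Let $x'$ follow $x$ on a minimal gallery to $y$, let $\pi$ be their common panel, and let $\alpha$ be the root containing $x$ but not $x'$. If $\delta(x,z)=\delta(x,y)$, then by (M2) some $u\in U_\alpha$ sends $\pr_\pi z$ to $x'$. Now $\delta(x',uz)=\delta(x',y)$, and both $U_\alpha$ and $U(x',y)$ lie in $U(x,y)$.

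(b) By (M1), $U_\alpha$ fixes pointwise an apartment of $R$ and all panels of $R$ which meet it. Such an automorphism of a thick spherical building is trivial, by the rigidity theorem \cite[Theorem 4.1.1]{T1}.

(c) Since $Q_J$ is normal in $P_J$, we may translate by an element of $P_J$ and assume that $e=c$ and $y\in\Sigma$. Then $y_J\in\Sigma$, and we take $H=U(y_J,y)$. Let $\alpha$ contain $y_J$ but not $y$. Every chamber of $W_Jc$ is joined to $y$ by a minimal gallery through $y_J$. As $-\alpha$ is convex, we get $W_Jc\subseteq\alpha$. So $H\subseteq Q_J$ by (b), and the description of the orbit follows from (a). If $t\notin\LL(\delta(c,y))$, then $c$ lies on a minimal gallery from $tc$ to $y$, so $tc\in\alpha$ too. Thus the $t$-panel of $c$ is an interior panel of $\alpha$, and (M1) applies.
\end{proof}

We now describe bases of our modules. For reductive groups see \cite{CD2,D}; a related decomposition for locally finite buildings is given in \cite{DDJMO}. Put $\M=\F[\Delta]$. For a chamber $y$, choose $b\in B$ and $\dot w\in N$ with $y=b\dot wc$, and set $\eta(y)=b\dot w\,\eta_{\RR(y)}$. Since $w$ is the longest element of $wW_{\RR(y)}$,
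\begin{equation}\label{tri}
\eta(y)=y+(\text{a combination of chambers strictly closer to }c).
\end{equation}
So the vectors $\eta(y)$ form a basis of $\M$. For $K\subseteq S$, the map
$$\sigma_K:G/P_K\longrightarrow\Delta,\qquad R\longmapsto\pr_Rc$$
is a $B$-equivariant bijection onto $\{y\mid\RR(y)\cap K=\emptyset\}$.

\begin{Prop}\label{basis}
$(a)$ The module $\M_J$ consists of the vectors whose coefficients sum to zero on every $s$-panel with $s\in J$. It has the basis $\{\eta(y)\mid\RR(y)\supseteq J\}$.

\noindent$(b)$ For $K\subseteq S$, the kernel of $\M\to\F[G/P_K]$ has the basis $\{\eta(y)\mid\RR(y)\cap K\ne\emptyset\}$.
\end{Prop}

\begin{proof}
(a) The listed vectors lie in $\M_J$, because $\eta_K\in\F N\eta_J$ for $K\supseteq J$. The panel sums vanish on $\eta_J$, hence on $\M_J$. Conversely, suppose that they vanish on $\xi\ne0$, and take $y\in\supp\xi$ with $d(c,y)$ maximal. If $s\in J\setminus\RR(y)$, then all other chambers of the $s$-panel of $y$ are farther from $c$, and the sum over this panel is nonzero. So $\RR(y)\supseteq J$. Subtracting a multiple of $\eta(y)$ and repeating, we see from \eqref{tri} that $\xi$ is in the span of the listed vectors.

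(b) The listed vectors lie in the kernel by (a). If $\RR(y)\cap K=\emptyset$, the image of $\eta(y)$ is the residue $\sigma_K^{-1}(y)$ plus a combination of residues strictly closer to $c$. These images are linearly independent.
\end{proof}

We record three consequences. First, applying (a) to the Tits system of $P_J$ shows that $\St_J$ is the top reduced homology of the spherical building $R_J$, with basis $\{\eta(y)\mid y\in\Delta_{w_J}(c)\}$.

Secondly, the images $\bar\eta(y)$ with $\RR(y)=J$ form a basis of $E_J$. In particular $E_J\neq0$. Adding up the $\M_J$ in order of decreasing $|J|$ gives a filtration of $\M$ in which each $E_J$ occurs once as a subquotient.

Thirdly, (b) shows that $\M_J\to\F[G/P_{S\setminus J}]$ induces an embedding
$$E_J\subseteq\F[G/P_{S\setminus J}].$$
For a nonzero $\xi=\sum a_y\bar\eta(y)\in E_J$, call $y$ a \emph{leading chamber} of $\xi$ if $d(c,y)$ is maximal subject to $a_y\ne0$. By \eqref{tri}, a leading chamber lies in $\sigma_{S\setminus J}(\supp\xi)$.

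\begin{Prop}\label{hom}
Let $J,K\in\mathcal S$. If $\operatorname{Hom}_{\F G}(\M_J,E_K)\ne0$, then $K\subseteq J$. In particular $E_J\cong E_K$ only when $J=K$.
\end{Prop}

\begin{proof}
The image $\xi$ of $\eta_J$ under a nonzero homomorphism is nonzero and fixed by $Q_J$. Let $y$ be a leading chamber of $\xi$. Its $Q_J$-orbit lies in the finite set $\sigma_{S\setminus K}(\supp\xi)$. By Lemma \ref{orbit}(c) and \eqref{onto}, this forces $y=y_J\in R_J$. Hence $K=\RR(y)\subseteq J$.
\end{proof}

We will use the following results of Putman and Snowden.

\begin{theorem}[{\cite[Theorems A and B]{PS}}]\label{PS}
Let $\Bbbk$ be an infinite field and $\F$ any field.

\noindent$(a)$ The Steinberg module of a connected reductive $\Bbbk$-group ${\bf L}$ is an irreducible $\F{\bf L}(\Bbbk)$-module.

\noindent$(b)$ Let $\mathbb G_m$ act on a smooth connected unipotent $\Bbbk$-group ${\bf V}$, with positive weights on its Lie algebra. Then every proper $\Bbbk^\times$-stable left ideal of $\F{\bf V}(\Bbbk)$ lies in the augmentation ideal.
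\end{theorem}

\section{Separation of orbits}

In this section we shrink the support of a vector until it fits into a spherical residue. We begin with a lemma on amenable groups. Measuring submodules by F\o lner sets is a familiar device for the regular representation (see \cite{E}). Here the point stabilizers are arbitrary, so we use level sets of the image of a F\o lner set.

\begin{lemma}\label{folner}
Let an amenable group $H$ act transitively on a set $Z$. Let $\xi_1,\dots,\xi_m\in\F[Z]$ be nonzero vectors whose supports have at most $n$ elements. If the sum $\sum_i\F H\xi_i$ is direct, then $m\le2n^2$.
\end{lemma}

\begin{proof}
Put $Y_i=\supp\xi_i$ and $Y=\bigcup_iY_i$. Fix $z_0\in Z$ and write $y=h_yz_0$ for $y\in Y$, with $h_y\in H$. By amenability there is a finite nonempty $F\subseteq H$ such that $F^+=\bigcup_{y\in Y}Fh_y$ has at most $2|F|$ elements. For $z\in Z$ let $\nu(z)$ be the number of $h\in F^+$ with $hz_0=z$. Then
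\begin{equation}\label{fibre}
|\{a\in F\mid ay=z\}|\le\nu(z)\qquad(y\in Y,\ z\in Z).
\end{equation}
For integers $j\ge1$ put
$$Z_j=\{z\in Z\mid\nu(z)\ge j\},\qquad A_{ij}=\{a\in F\mid aY_i\subseteq Z_j\}.$$
The span of $A_{ij}\xi_i$ lies in $\F[Z_j]$. Its dimension is at least $|A_{ij}Y_i|/n$, because the supports of a basis chosen from $A_{ij}\xi_i$ cover $A_{ij}Y_i$. For fixed $j$ the sum of these $m$ spans is direct. Therefore
\begin{equation}\label{upper}
\sum_{i}\sum_j|A_{ij}Y_i|\le n\sum_j|Z_j|=n|F^+|\le2n|F|.
\end{equation}

Now fix $i$. For $a\in F$ choose a point $z(a)\in aY_i$ at which $\nu$ is smallest. If $j\le\nu(z(a))$, then $a\in A_{ij}$, and so $z(a)\in A_{ij}Y_i$. By \eqref{fibre}, a given point $z$ equals $z(a)$ for at most $n\nu(z)$ elements $a$. Hence
$$\sum_j|A_{ij}Y_i|\ \ge\sum_{z\in\{z(a)\mid a\in F\}}\nu(z)\ \ge\ |F|/n.$$
Summing over $i$ and comparing with \eqref{upper} gives $m\le2n^2$.
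\end{proof}

\begin{lemma}\label{sep}
Let $J\in\mathcal S$ and $0\ne\xi\in\M$. There is a nonzero $\zeta\in\F Q_J\xi$ such that
$$\LL(\delta(y_J,y))\subseteq\LL(\delta(y_J,z))\qquad\text{for all }y,z\in\supp\zeta.$$
\end{lemma}

\begin{proof}
Choose a nonzero $\zeta\in\F Q_J\xi$ whose support meets as few $Q_J$-orbits as possible. Let $y,z\in\supp\zeta$, and put $X=Q_Jy$ and $Z=Q_Jz$. By minimality, restriction to $X$ and restriction to $Z$ are both injective on $\F Q_J\zeta$. Writing $\zeta_X$ and $\zeta_Z$ for the restrictions of $\zeta$, we obtain an isomorphism of $\F Q_J$-modules
\begin{equation}\label{iso}
\F Q_J\zeta_X\cong\F Q_J\zeta_Z,\qquad\zeta_X\longmapsto\zeta_Z.
\end{equation}

Suppose that $t$ is a left descent of $\delta(y_J,y)$ but not of $\delta(y_J,z)$. Let $\pi$ be the $t$-panel of $y_J$. Lemma \ref{orbit}(c), applied to $z$ and $e=y_J$, gives an amenable group $H\subseteq Q_J$ which is transitive on $Z$ and trivial on $\pi$. By the same lemma and \eqref{onto}, the $Q_J$-equivariant map $\pr_\pi$ sends $X$ onto the infinite set $\pi\setminus\{y_J\}$. In particular $Q_J$ is transitive on this set.

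In an infinite transitive action, any finite set can be moved off any other finite set (Neumann's lemma, see \cite{N}). So for every $m$ there are $g_1,\dots,g_m\in Q_J$ such that the sets $\pr_\pi(\supp g_i\zeta_X)$ are pairwise disjoint. As $H$ preserves each fibre of $\pr_\pi$, the sum $\sum_i\F Hg_i\zeta_X$ is direct. By \eqref{iso}, so is the sum $\sum_i\F Hg_i\zeta_Z$. For $m>2|\supp\zeta_Z|^2$ this contradicts Lemma \ref{folner}.
\end{proof}

\begin{Prop}\label{local}
Let $K\subseteq S$ and let $V$ be a nonzero $\F G$-submodule of $\F[G/P_K]$. Then $V$ contains a nonzero vector supported on $Bw_LP_K/P_K$, for some spherical $L\subseteq S\setminus K$.
\end{Prop}

\begin{proof}
Extend $\sigma_K$ linearly, so that $\sigma_K(V)$ is an $\F B$-submodule of $\M$. Define the \emph{radius} of a nonzero $\xi\in V$ to be the largest distance from $c$ to a residue in its support. This is the maximum of $d(c,y)$ over $y\in\supp\sigma_K(\xi)$. Choose $\xi$ of minimal radius $r$.

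Apply Lemma \ref{sep} to $\sigma_K(\xi)$ with $J=\emptyset$. On the support of the resulting vector, $\LL(\delta(c,y))$ is a constant set $L\in\mathcal S$. Apply the lemma to this vector with $J=L$, and call the result $\zeta$. Neither step introduces new $B$-orbits into the support. Thus $0\neq\zeta\in\sigma_K(V)$, and for all $y,z\in\supp\zeta$ we have
$$d(c,z)\le r,\qquad\LL(\delta(c,z))=L,\qquad\LL(\delta(y_L,y))\subseteq\LL(\delta(y_L,z)).$$

Suppose that some $y\in\supp\zeta$ lies outside $R_L$. Choose a left descent $t$ of $\delta(y_L,y)$. Then $t\notin L$. Let $z\in\supp\zeta$ and $x=\delta(z_L,z)$. By \eqref{gate},
$$\delta(c,z)=w_Lx,\qquad\delta(y_L,z)=vx\quad\text{with }v\in W_L.$$
Now $t$ is a left descent of $vx$ but not of $w_Lx$. Hence $v\ne w_L$, and $d(y_L,z)<d(c,z)\le r$. This holds for every $z\in\supp\zeta$. So if $g\in G$ sends $y_L$ to $c$, then $g\,\sigma_K^{-1}(\zeta)$ is a nonzero vector of $V$ of radius less than $r$, which is impossible.

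Therefore $\supp\zeta\subseteq R_L$, and so $\delta(c,z)=w_L$ for all $z\in\supp\zeta$. Such a $z$ is in the image of $\sigma_K$, whence $L=\RR(z)$ is disjoint from $K$. The vector $\sigma_K^{-1}(\zeta)$ has the required form.
\end{proof}

\begin{corollary}\label{meet}
Every nonzero $\F G$-submodule of $E_J$ has nonzero intersection with the image of $\St_J$. In particular, if the $\F P_J$-module $\St_J$ is irreducible, then $E_J$ is irreducible.
\end{corollary}

\begin{proof}
Proposition \ref{local} with $K=S\setminus J$ gives a nonzero vector $\xi=\sum a_y\bar\eta(y)$ in the submodule, whose leading chambers lie in $\Delta_{w_L}(c)$ for some $L$. Since $\RR(y)=J$ whenever $a_y\ne0$, we get $L=J$. Every $y$ with $a_y\ne0$ now satisfies $d(c,y)\le\ell(w_J)$ and $\RR(y)=J$, so $\delta(c,y)=w_J$. Hence $\xi$ is in the image of $\St_J$. The last assertion follows because this image generates $E_J$.
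\end{proof}

\section{Steinberg modules of Moufang residues}

For $J\in\mathcal S$, let $\Phi_J$ be the set of roots which separate two chambers of $W_Jc$. Let $G_J\subseteq P_J$ be generated by the $U_\alpha$ with $\alpha\in\Phi_J$. This section proves the following auxiliary result.

\begin{Prop}\label{moufang}
Let $J\in\mathcal S$ be nonempty with connected Coxeter diagram. Assume that $J$ does not consist of a single right-angled element. Then $\St_J$ is an irreducible $\F G_J$-module for every field $\F$.
\end{Prop}

We follow the scheme of \cite{PS}, from which we take the reduction to the augmentation ideal and the idea of using the Chevalley--Warning theorem. In positive characteristic, the commutator relations of a Moufang polygon replace the algebraic torus used there.

If $|J|\ge2$, put $J^+=J$. If $J=\{s\}$, put $J^+=\{s,t\}$ with $3\le m_{st}<\infty$. By (M1) and (M2), $R=R_{J^+}$ is an irreducible spherical Moufang building of rank at least two. A root group of such a building acts freely on $\pi\setminus\alpha$ for a boundary panel $\pi$. So for $\alpha\in\Phi_{J^+}$, the image of $U_\alpha$ in $\Aut(R)$ is the full root group. For the rest of this section, $U_\alpha$ and $G_J$ denote the images in $\Aut(R)$. These root groups form an RGD system \cite[Chapter 7]{AB}. In particular, for $1\neq u\in U_\alpha$ there is an element $\mu(u)\in U_{-\alpha}uU_{-\alpha}$ which acts on $\Sigma\cap R$ as the reflection in the wall of $\alpha$.

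By the classification of Tits and Weiss \cite{T1,TW}, the group generated by the positive root groups of $R$ is nilpotent, and one of the following holds.
\begin{enumerate}
\item[(I)] This group has finite exponent, a power of a prime $p$.
\item[(II)] $R$ is the building of an absolutely simple algebraic group over a field of characteristic $0$, or of a classical group over a division ring of characteristic $0$.
\end{enumerate}
Here a classical group is a group $GL_n$, or the isometry group of a nondegenerate hermitian or skew-hermitian form of finite Witt index, possibly on a space of infinite dimension.

Let $U$ be generated by the $U_\alpha$ with $c\in\alpha\in\Phi_J$, and let $T$ be the pointwise stabilizer of $\Sigma\cap R$ in $G_J$. The group $T$ normalizes each root group and fixes $\eta_J$. Denote the augmentation of a group algebra by $\epsilon$. We say that a group $A$ on which $T$ acts has \emph{property} (P) if every proper $T$-stable left ideal of $\F A$ lies in $\ker\epsilon$.

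\begin{lemma}\label{charp}
In case {\rm(I)}, the group $U$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
The group $U$ is a locally finite $p$-group. If $\ch\F=p$, every element of $\F U$ outside $\ker\epsilon$ is a unit. So assume $\ch\F\ne p$.

\emph{Step 1: reduction to abelian sections.} Let $A$ be a locally finite $p$-group with a $T$-stable normal subgroup $Z$, and suppose that $Z$ and $A/Z$ have (P). Then $A$ has (P). Indeed, a $T$-stable left ideal $\mathfrak a\not\subseteq\ker\epsilon$ maps onto $\F[A/Z]$, so it contains an element $1+\sum_i(z_i-1)a_i$ with $z_i\in Z$ and $a_i\in\F A$. Multiply on the left by the sum of the elements of the finite group generated by the $z_i$. This shows that the sum itself lies in $\mathfrak a\cap\F Z$. Its augmentation is nonzero, so $1\in\mathfrak a$.

For a group $A$ put $A^{(0)}=A$ and $A^{(i+1)}=[A^{(i)},A^{(i)}](A^{(i)})^p$. This series reaches $1$ for a root group. Fix $i$ and write $\overline A=A^{(i)}/A^{(i+1)}$. This defines a functor from groups to $\mathbb Z/p$-vector spaces. By \eqref{series} and the previous paragraph, it suffices to prove (P) for each $\overline{U_\alpha}$ with $\alpha\in\Phi_J$. Conjugating by elements $\mu(u)\in G_J$, we may assume that $\alpha$ is the simple root attached to some $s\in J$.

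\emph{Step 2: a family of elements of $T$.} Choose $t\in J^+$ with $n=m_{st}\ge3$. Number the root groups of $\Phi_{\{s,t\}}$ cyclically as $U_j$ ($j\in\mathbb Z/2n$), with $U_n=U_\alpha$. Then $[U_j,U_k]\subseteq U_{j+1}\cdots U_{k-1}$ for $j<k<j+n$. For $1\ne u\in U_j$, the element $\mu(u)$ conjugates $U_k$ to $U_{2j+n-k}$. Put
$$D=U_2\cdots U_n,\qquad D'=U_{n+2}\cdots U_{2n}.$$
By the commutator relations, the projections $\rho:D\to U_2$ and $\rho':D'\to U_{2n}$ are homomorphisms, and $U_1$ and $U_{n+1}$ normalize both $D$ and $D'$. Moreover $U_{n+1}$ centralizes $U_n$ and $U_{n+2}$, and conjugation by $U_{n+1}$ does not change the values of $\rho$ and $\rho'$. For $1\ne u\in U_1$ we have $\mu(u)\in U_{n+1}uU_{n+1}$, and therefore
\begin{equation}\label{mu}
\begin{aligned}
\mu(u)\,y\,\mu(u)^{-1}&=\rho(uyu^{-1})&&(y\in U_n),\\
\mu(u)^{-1}z\,\mu(u)&=\rho'(u^{-1}zu)&&(z\in U_{n+2}).
\end{aligned}
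\end{equation}

Fix $g=\mu(v)$ and $g'=\mu(v')$, where $1\ne v\in U_n$ and $1\ne v'\in U_2$. For $1\ne u\in U_1$ put
$$h(u)=g\cdot\mu(u)^{-1}g'\mu(u).$$
Both factors lie in $\langle U_\alpha,U_{-\alpha}\rangle$ and induce the reflection in the wall of $\alpha$. So $h(u)\in T$. By \eqref{mu}, conjugation by $h(u)$ on $U_n$ is the map
$$\psi_u(y)=g\,\rho'\big(u^{-1}g'\rho(uyu^{-1})g'^{-1}u\big)\,g^{-1}.$$
This formula also defines an endomorphism $\psi_1$ of $U_n$. It sends every element to $1$, because $n\ge3$ implies $U_n\subseteq\ker\rho$.

\emph{Step 3: polynomiality.} The group $U_1$ is infinite and nilpotent of finite exponent. So it has an infinite abelian subgroup, and hence an elementary abelian subgroup $\langle u_1,\dots,u_r\rangle$ of any given rank $r$. Let $C$ bound the nilpotency classes of $U_1D$ and $U_1D'$. Any product of $C$ operators of the form $u-1$ with $u\in U_1$ vanishes on $\overline D$ and $\overline{D'}$. Write $u=u_1^{x_1}\cdots u_r^{x_r}$ with $0\le x_j<p$, and expand
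$$u^{\pm1}=\prod_j\big(1+(u_j^{\pm1}-1)\big)^{x_j}$$
by the binomial theorem. We see that $u^{\pm1}$ acts on $\overline D$ and $\overline{D'}$ as a polynomial of degree less than $C$ in $x\in(\mathbb Z/p)^r$. Consequently $\psi_u$ acts on $\overline{U_n}$ as a polynomial in $x$ of degree less than $2C$, which vanishes at $x=0$.

\emph{Step 4: conclusion.} Let $\mathfrak a$ be a proper $T$-stable ideal of the commutative algebra $\F\overline{U_n}$. It is killed by some $\F$-algebra homomorphism $\theta$ to a field. The subgroup $\{y\in\overline{U_n}\mid\theta(y)=1\}$ is the kernel of a linear form $\chi:\overline{U_n}\to\mathbb Z/p$. Let $a\in\mathfrak a$ and take $r>2C|\supp a|$. The equations
$$\chi(\psi_u(y))=0\qquad(y\in\supp a)$$
have the solution $x=0$, and the sum of their degrees is less than $r$. By the Chevalley--Warning theorem they have a solution with $u\ne1$. Then $\psi_u(a)\in\mathfrak a$, and so $\epsilon(a)=\theta(\psi_u(a))=0$.
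\end{proof}

\begin{lemma}\label{charzero}
In case {\rm(II)}, the group $U$ has property {\rm(P)}.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the usual lattice of cocharacters attached to the apartment, viewed as homomorphisms $\Q^\times\to\Aut(R)$. For an algebraic group these come from the maximal split torus. For $GL_n$ they are the maps $q\mapsto\operatorname{diag}(q^{k_1},\dots,q^{k_n})$. For an isometry group they act by $(q^{k_i},q^{-k_i})$ on the $i$-th hyperbolic pair and trivially on the anisotropic kernel. In each case $U=\exp\mathfrak u$ for a nilpotent Lie algebra $\mathfrak u$ over $\Q$, possibly of infinite dimension. It is a direct sum of weight spaces for $\Lambda$, and the weights are positive roots of the subsystem of type $J$.

Choose $\lambda\in\Lambda$ positive on all positive roots, and $g\in G_J$ inducing $w_J$ on the apartment. As $\lambda(q)$ normalizes $G_J$, the cocharacter
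$$\lambda'(q)=\lambda(q)g\lambda(q)^{-1}g^{-1}=(\lambda-w_J\lambda)(q)$$
takes its values in $T$. It defines a positive grading of $\mathfrak u$.

Let $\mathfrak a$ be a $T$-stable left ideal containing an element $a$ with $\epsilon(a)\ne0$. The homogeneous components of the elements $\log u$, $u\in\supp a$, generate a finite-dimensional graded subalgebra of $\mathfrak u$. Let ${\bf V}$ be the corresponding unipotent $\Q$-group. Theorem \ref{PS}(b), applied to $\mathfrak a\cap\F{\bf V}(\Q)$, gives $1\in\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moufang}]
The group $U$ is simply transitive on $\Delta_{w_J}(c)$. By the basis of $\St_J$ found in Section 2, the map $a\mapsto a\eta_J$ is a bijection $\F U\to\St_J$. The coefficient of $c$ in $a\eta_J$ is $\epsilon(a)$. A nonzero $\F G_J$-submodule corresponds to a $T$-stable left ideal. Since $G_J$ is transitive on $R_J$, the submodule contains a vector with nonzero coefficient at $c$, so the ideal is not contained in $\ker\epsilon$. By Lemmas \ref{charp} and \ref{charzero} it equals $\F U$.
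\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{crit}]
We first assume (i) and derive the conclusions of Theorem \ref{main}. By Section 2, $\M$ has a composition series with the pairwise non-isomorphic factors $E_J$, and the factors of $\M_J$ are the $E_K$ with $K\supseteq J$. By Proposition \ref{hom}, the only irreducible quotient of $\M_J$ is $E_J$.

Let $V\subseteq\M$ be a submodule, and let $\mathcal I$ be the set of $J$ such that $E_J$ is a factor of $V$. If $J\in\mathcal I$, then $E_J$ is not a factor of $\M/V$, so the image of $\M_J$ in $\M/V$ is zero. Hence $\mathcal I$ is upward closed and $V=\sum_{J\in\mathcal I}\M_J$. Different upward closed sets give submodules with different composition factors. This proves the conclusions.

(i)$\Rightarrow$(ii). Let $V\ne0$ be an $\F P_J$-submodule of $\St_J$. Then $\bigoplus_{g\in G/P_J}gV$ is a nonzero submodule of $\M_J$. By the above it contains $\eta_K$ for some $K\supseteq J$. The restriction of $\eta_K$ to $R_J$ is $\eta_J$. So $\eta_J\in V$ and $V=\St_J$.

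(ii)$\Rightarrow$(i) is Corollary \ref{meet}, and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(ii). We use induction on $|J|$. If $J$ does not consist of right-angled elements, write $J=J'\sqcup J''$, where $J''$ is a connected component to which Proposition \ref{moufang} applies. Then $R_J=R_{J'}\times R_{J''}$, and $P_J$ acts factorwise. By Proposition \ref{basis}(a),
$$\St_J=\St_{J'}\otimes\St_{J''}.$$
Each $\alpha\in\Phi_{J''}$ contains $wW_{J'}c$ for some $w\in W_{J''}$. So $G_{J''}$ acts trivially on the first factor, by Lemma \ref{orbit}(b). The second factor is an irreducible $G_{J''}$-module after every extension of $\F$, and hence its endomorphism ring is $\F$. By the density theorem, any $\F P_J$-submodule of $\St_J$ has the form $V\otimes\St_{J''}$. The subspace $V$ is stable under $P_{J'}$, so by induction it is $0$ or $\St_{J'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
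The Tits system is admissible by Lemma \ref{examples}, so we may apply Theorem \ref{crit}. Let $J\in\mathcal S$. In case (a), the Levi factor of $P_J$ is the group of $\Bbbk$-points of a split connected reductive group with building $R_J$ (see \cite{R}). In case (b), $P_J$ maps onto the $\Bbbk$-points of a connected reductive group with building $R_J$. In both cases condition (ii) holds by Theorem \ref{PS}(a). In case (c), condition (iii) concerns only the one-dimensional module $\St_\emptyset$.
\end{proof}

Together with Proposition \ref{basis}(b), this settles the case of partial flags.

\begin{corollary}
Let $(G,B)$ be as in Theorem \ref{main} and let $K\subseteq S$. The composition factors of $\F[G/P_K]$ are the $E_J$ with $J\in\mathcal S$ and $J\cap K=\emptyset$, each occurring once. If $|S\setminus K|=1$, then the vectors with coefficient sum zero form an irreducible submodule.
\end{corollary}

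The last assertion applies, for instance, to the affine Grassmannian $SL_n(\mathbb C((t)))/SL_n(\mathbb C[[t]])$ with $n\ge2$. We finish by showing that the hypotheses on the panels and on right-angled elements are needed.

\begin{Prop}\label{finite}
Let $(G,B,N,S)$ be a Tits system with finite panels and infinite Weyl group. Then $\F[G/B]$ has infinite length for every field $\F$.
\end{Prop}

\begin{proof}
Let $w$ be a Coxeter element of an infinite irreducible factor of $W$. By \cite{S}, we have $\ell(w^n)=n\ell(w)$ for all $n\ge0$. Let $\tau$ be the $\F G$-endomorphism of $\M$ sending a chamber $y$ to the sum of the finite set $\Delta_w(y)$. Then $\tau^n(y)$ is the sum of $\Delta_{w^n}(y)$.

Define a linear map $\phi:\M\to\F[X^{\pm1}]$ by $\phi(y)=X^j$ if $\delta(y,w^nc)=w^{n-j}$ for all large $n$, and $\phi(y)=0$ if there is no such $j\in\mathbb Z$. If $\delta(y,w^nc)=w^{n-j}$ holds for one $n\ge j$, then it holds for all larger $n$. So the coefficient of $X^j$ in $\phi(\xi)$ equals the coefficient of $w^nc$ in $\tau^{n-j}(\xi)$ for all large $n$. It follows that $\phi(\tau\xi)=X\phi(\xi)$. Also $\phi(w^jc)=X^j$, so $\phi$ is onto. Therefore
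$$\phi\big((\tau-1)^m\M\big)=(X-1)^m\F[X^{\pm1}],$$
and the submodules $(\tau-1)^m\M$ form a strictly decreasing chain.
\end{proof}

\begin{example}\label{ex}
The group $G=\Q\rtimes\Q^\times$ acts $2$-transitively on $\Q$, and this gives a Tits system of rank one. It is admissible: take $\Sigma=\{0,1\}$ and let the two root groups be the point stabilizers, which are abelian. Let $\F=\Q$. For each $m\geq 0$, the vectors $\sum a_x[x]$ such that $\sum a_xf(x)=0$ for all polynomials $f$ of degree less than $m$ form a submodule of codimension $m$. So $\F[G/B]$ has infinite length, and condition (iii) of Theorem \ref{crit} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{BR} R. Bezrukavnikov and M. Rovinsky, \emph{0-cycles on Grassmannians as representations of projective groups}, arXiv:1811.08675.

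\bibitem{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I, II}, Publ. Math. IH\'ES 41 (1972) and 60 (1984).

\bibitem{CD1} X. Chen and J. Dong, \emph{The permutation module on flag varieties in cross characteristic}, Math. Z. 293 (2019); arXiv:1707.02592.

\bibitem{CD2} X. Chen and J. Dong, \emph{The decomposition of permutation module for infinite Chevalley groups}, Sci. China Math. 64 (2021); arXiv:1904.08077.

\bibitem{DDJMO} M. W. Davis, J. Dymara, T. Januszkiewicz, J. Meier and B. Okun, \emph{Compactly supported cohomology of buildings}, Comment. Math. Helv. 85 (2010); arXiv:0806.2412.

\bibitem{D} J. Dong, \emph{The decomposition of permutation module for infinite Chevalley groups, II}, Nagoya Math. J., doi:10.1017/nmj.2024.31; arXiv:2111.01443.

\bibitem{E} G. Elek, \emph{The rank of finitely generated modules over group algebras}, Proc. Amer. Math. Soc. 131 (2003).

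\bibitem{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits Theory: A New Approach}, Cambridge University Press, 2023.

\bibitem{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976).

\bibitem{PS} A. Putman and A. Snowden, \emph{The Steinberg representation is irreducible}, Duke Math. J. 172 (2023), 775--808.

\bibitem{R} B. R\'emy, \emph{Groupes de Kac--Moody d\'eploy\'es et presque d\'eploy\'es}, Ast\'erisque 277 (2002).

\bibitem{S} D. E. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{T1} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Mathematics 386, Springer, 1974.

\bibitem{T2} J. Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra 105 (1987).

\bibitem{TW} J. Tits and R. M. Weiss, \emph{Moufang Polygons}, Springer Monographs in Mathematics, Springer, 2002.

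\bibitem{Xi} N. Xi, \emph{Some infinite dimensional representations of reductive groups with Frobenius maps}, Sci. China Math. 57 (2014).

\bibitem{Y} R. Yang, \emph{Irreducibility of infinite dimensional Steinberg modules of reductive groups with Frobenius maps}, arXiv:1507.03795.

\end{thebibliography}

\end{document}
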